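\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hord}{H-ord}
\DeclareMathOperator{\Sl}{Sl}
\newcommand{\calo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\id}[1]{\langle #1\rangle}

\title{On the strong monomial case for Rees algebras over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benito and Villamayor attach a monomial algebra to a sequence of transformations of a Rees algebra. Their main theorem says that if the order of this monomial algebra agrees with the H-function, then resolving it combinatorially also resolves the Rees algebra.

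We give a short, self-contained proof for any number of eliminated variables. It needs neither presentations nor elimination algebras, and it applies to every combinatorial resolution. The introduction of their paper also allows a second numerical condition. An example shows that this second condition is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
This paper concerns a situation in which singularities in positive characteristic can be resolved by a combinatorial choice of centers. Benito and Villamayor call it the strong monomial case. They treat it in \cite{BeV1} when one variable is eliminated, and in \cite{BeV2} in general. We begin with the notions needed to state their theorem.

Let $V$ be smooth of dimension $d$ over a perfect field $k$. A \emph{Rees algebra} is a locally finitely generated graded subalgebra $\G=\bigoplus I_nW^n$ of $\calo_V[W]$ with $I_0=\calo_V$. Its \emph{singular locus} $\Sing(\G)$ consists of the points where every $I_n$ has order at least $n$. If we blow up a smooth subvariety of $\Sing(\G)$, the \emph{transform} of $\G$ is obtained by dividing the pull-back of $I_n$ by the $n$-th power of the exceptional ideal. As usual, each center is required to have normal crossings with the exceptional hypersurfaces already present. A \emph{resolution} is a sequence of such transformations after which the singular locus is empty.
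\end{parrafo}

\begin{parrafo}\label{setting}{\bf Transversal projections.}
Let $\beta$ be a smooth morphism from a neighborhood of $\Sing(\G)$ to a smooth scheme $B$ of dimension $d-e$. For $x\in\Sing(\G)$ and $fW^n\in\G$, restrict $f$ to the fiber of $\beta$ through $x$, and let $F_f$ be the part of degree $n$ at $x$. This is a form in $e$ variables, possibly zero, which we call a \emph{fiber form}. Our only assumption on $\beta$ is the following.

\begin{itemize}
\item[(T)] Over $\bar k$, the map $\beta$ is injective on the closed points of $\Sing(\G)$, and at each of these points the fiber forms have no common nontrivial zero.
\end{itemize}
This holds for the transversal projections of \cite{BeV2} (see \ref{transv}).

A \emph{center} is a smooth irreducible closed $Y\subset\Sing(\G)$ which $\beta$ maps isomorphically onto a closed subvariety $C\subset B$. As in \cite[1.11]{BeV2}, we fix a sequence of blow-ups along centers $Y_i$ and their images $C_i$:
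\begin{equation}\label{seq}
\begin{array}{ccccccc}
(V,\G)=(V_0,\G_0)&\longleftarrow&(V_1,\G_1)&\longleftarrow&\cdots&\longleftarrow&(V_r,\G_r)\\
\downarrow{\scriptstyle\beta}&&\downarrow{\scriptstyle\beta_1}&&&&\downarrow{\scriptstyle\beta_r}\\
B=B_0&\longleftarrow&B_1&\longleftarrow&\cdots&\longleftarrow&B_r .
\end{array}
\end{equation}
Each $\beta_i$ is defined near $\Sing(\G_i)$; its construction is recalled in Proposition \ref{blow}. If $C_i$ is a divisor, then $B_{i+1}=B_i$, the new exceptional hypersurface is $C_i$, and the strict transform of $C_i$ is empty.
\end{parrafo}

\begin{parrafo}\label{mono}{\bf The H-function and the monomial algebra.}
The function $\Hord=\Hord^{(d-e)}$ measures how well $\G$ can be approximated by a section of $\beta$. We define it directly in Definition \ref{defH}, and check in Proposition \ref{compare} that it is the function of \cite{BeV2}.

Let $\xi_i$ be the generic point of $Y_i$, and let $H_{i+1}$ denote the exceptional hypersurface over $C_i$ as well as its strict transforms. The monomial algebra attached to (\ref{seq}), written as a $\mathbb Q$-divisor on $B_r$, is
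\begin{equation}\label{eqM}
\M_r=\sum_{i=0}^{r-1}\big(\Hord(\G_i)(\xi_i)-1\big)H_{i+1}.
\end{equation}
The coefficients are taken to be finite, as is implicit in \cite{BeV2}, where this algebra is denoted by $\M_rW^s$. Its order at a point is the sum of the coefficients of the components through the point, and $\Sing(\M_r)$ is the set where the order is at least $1$.

A \emph{combinatorial resolution} of $\M_r$ is a sequence of blow-ups $B_r\leftarrow\cdots\leftarrow B_N$ of the following kind. Each center $C_i$ lies in $\Sing(\M_i)$ and is a component of an intersection of exceptional hypersurfaces. The divisor $\M_{i+1}$ is the pull-back of $\M_i$ minus the new exceptional hypersurface. Finally, $\Sing(\M_N)=\emptyset$. A disjoint union of such centers is blown up one component at a time. The classical algorithm for monomial ideals produces such a sequence in any characteristic (see \cite[Step 2b]{W}).
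\end{parrafo}

\begin{parrafo}{\bf Objective of this work.}
We prove the following theorem.
\end{parrafo}

\begin{theorem}\label{main}
Fix a sequence (\ref{seq}) for which $\beta$ satisfies {\rm (T)}. Assume that $\G_r$ is in the \emph{strong monomial case}, that is,
\begin{equation}\label{smc}
\Hord(\G_r)(x)=\ord(\M_r)(\beta_r(x))\quad\text{at every closed point }x\in\Sing(\G_r).
\end{equation}
Then every combinatorial resolution of $\M_r$ lifts to a resolution of $\G_r$. More precisely, for $r\le i<N$ the reduced scheme $Y_i=\Sing(\G_i)\cap\beta_i^{-1}(C_i)$ maps isomorphically onto $C_i$ and has normal crossings with the exceptional hypersurfaces. After blowing up these centers, $\Sing(\G_N)=\emptyset$.
\end{theorem}

This is \cite[Theorem 6.6]{BeV2} with two hypotheses removed: $\G$ need not be differential, and its elimination algebra need not be monomial. The numbering we use for \cite{BeV1} and \cite{BeV2} is that of the arXiv texts, which we have not compared with the journal versions.

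\begin{parrafo}{\bf On the upper-bound condition.}
The version announced as Theorem 1.20 in the introduction of \cite{BeV2} offers an alternative to (\ref{smc}) at each point, namely that $\Hord$ equal the order of the elimination algebra. Remark 6.5 of that paper argues that this alternative implies (\ref{smc}). It does not, and \emph{with the alternative included the statement is false}. A counterexample in $\mathbb A^3$ is given in \ref{counter}. So Theorem \ref{main} is the main theorem in the form stated and proved in the body of \cite{BeV2}, and the additional clause cannot be retained.
\end{parrafo}

\begin{parrafo}{\bf On earlier proofs and on the method.}
The proof in \cite{BeV2} constructs simplified presentations, which are $e$ monic polynomials in separate variables, and shows that their slope is an invariant of weak equivalence. It then passes to polynomials whose degrees are powers of the characteristic, and reduces to the case $e=1$. That case is \cite[Theorem 8.13]{BeV1}, which rests on a characterization of the strong monomial case and on its stability under the blow-ups. Kawanoue and Matsuki treat the analogous case $\tau=1$ for idealistic filtrations \cite[Proposition 2]{KM}, using a Weierstrass polynomial and the classical choice of centers.

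We work with all the elements of $\G$ at once, and there are two main steps. First, a change of section that raises the slope is a common root of certain polynomials. An elementary lemma on roots shows that this change is regular and divisible by the monomial (Lemma \ref{roots}). This replaces the theory of presentations. Second, a combinatorial resolution is locally a single monomial substitution, so we can test its final outcome directly. No stability statement is needed, and the characteristic enters only in the last few lines of the proof.

Several of the ideas are due to others. The H-function is Hironaka's invariant $\delta$, and Lemma \ref{crit} is a form of his solvability criterion \cite{H}. Schober develops this theory for pairs under a condition close to (T) \cite{S}, and the relation between $\delta$ and $\Hord$ is studied in \cite{BBE}. Solving a whole face of the polyhedron without passing to the completion appears in \cite{CP}. Our adapted sections express the monomial contact of \cite{BeV1}, and Proposition \ref{simult} is modeled on \cite[Proposition 5.8]{BeV1}. The lifting of transversal projections to blow-ups comes from \cite{BV}. We prove everything we use, apart from standard commutative algebra.
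\end{parrafo}

\section{The slope of a section and the H-function}

In this section we define the H-function as a maximal slope, and we give a criterion for maximality. We assume (T). The letter $f$ always ranges over the elements $fW^n\in\G$ with $n\ge1$, and $n$ is the corresponding degree.

\begin{parrafo}{\bf Sections.}
Fix a center $Y$, possibly a closed point, with image $C$. Let $\xi$ and $\eta$ be their generic points and $\kappa$ their common residue field. Let $t$ be a regular system of parameters of $\calo_{B,\eta}$. A \emph{section at $\xi$} is a tuple $z=(z_1,\dots,z_e)$ such that $(t,z)$ is a regular system of parameters of $\calo_{V,\xi}$. Then $\widehat\calo_{V,\xi}=\widehat\calo_{B,\eta}[[z]]$, and we can write
\begin{equation}\label{exp}
f=\sum_{|\gamma|\le n}a_\gamma z^\gamma .
\end{equation}
For $|\gamma|<n$, the $a_\gamma\in\widehat\calo_{B,\eta}$ are the Taylor coefficients. The \emph{top} coefficients, those with $|\gamma|=n$, lie in $\widehat\calo_{V,\xi}$ and absorb the rest of the series. Their residues are the coefficients of the fiber form $F_f\in\kappa[Z]$.
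\end{parrafo}

\begin{parrafo}\label{transv}{\bf On condition (T).}
In \cite[1.9--1.11]{BeV2}, $\beta$ identifies $\Sing(\G)$ with its image, $\G$ is closed under the Hasse derivatives $\Delta^\gamma$ in $z$, and $\ker d\beta$ contains no nonzero vertex of the tangent cone of $\G$. To deduce (T), let $v$ be a common zero of the $F_f$ at a closed point, and let $\Phi_f(T,Z)$ be the part of degree $n$ of $f$. Then
$$\Phi_f(T,Z+v)=\sum_{|\gamma|<n}(\Delta^\gamma\Phi_f)\,v^\gamma+F_f(v)$$
lies in the ideal of the tangent cone. The same holds for the multiples of $v$. So $v$ is a vertex, and $v=0$.

We will use (T) through the following consequence of the properness of projective space.
\begin{itemize}
\item[(P)] Suppose that some forms over a local ring have no common nontrivial zero over the algebraic closure of the residue field. Then they have none over any field which is an algebra over that ring.
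\end{itemize}
For example, let $x\in Y$ be closed. Choose parameters $t$ at $\beta(x)$ and a section $z$ at $x$ with $I(C)=\id{t_I}$ and $I(Y)=\id{t_I,z}$, where $t_I=(t_j)_{j\in I}$. The class of $f$ in $I(Y)^n/I(Y)^{n+1}$, with $T_I$ set equal to $0$, is a form over $\calo_{Y,x}$. It specializes to the fiber forms at $x$ and at $\xi$. Hence the fiber forms at $\xi$ have no common nontrivial zero over any extension of $\kappa$.
\end{parrafo}

\begin{definition}\label{defH}
The \emph{slope} of a section $z$ at $\xi$, and the \emph{H-function}, are
$$\Sl_\xi(z)=\inf_{f,\ |\gamma|<n}\frac{\nu_\eta(a_\gamma)}{n-|\gamma|}\in[1,\infty],\qquad
\Hord(\G)(\xi)=\sup_z\ \Sl_\xi(z),$$
where $\nu_\eta$ is the order at $\eta$. A section attaining the supremum is called \emph{maximal}.
\end{definition}

\begin{parrafo}\label{weights}{\bf Weighted initial forms.}
Give weight $1$ to $t$ and weight $\lambda\ge1$ to $z$. The elements of weight at least $w$ form the ideal $\sum_{i+\lambda j\ge w}\mm_\xi^i\id{z}^j$. The associated graded ring is $\kappa[T,Z]$, so the weight is a valuation. We have $\Sl_\xi(z)\ge\lambda$ if and only if every $f$ has weight at least $n\lambda$. Hence the slope is a minimum over generators of $\G$, and it depends only on the ideal $\id z$ and on the integral closure of $\G$.

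For $\lambda=\Sl_\xi(z)<\infty$, let $P_f\in\kappa[T,Z]$ be the part of $f$ of weight $n\lambda$. It is $F_f(Z)$ plus terms of lower degree in $Z$, and $P_f\ne F_f$ for some $f$.

Suppose that $x\in Y$ is closed and $I(Y)=\id{t_I,z}$, as in \ref{transv}. The same weights on $t_I$ and $z$ filter $\calo_{V,x}$. As $(t_I,z)$ is a regular sequence, the graded ring is $\calo_{Y,x}[T_I,Z]$, which embeds in both $\kappa[T_I,Z]$ and $\widehat\calo_{Y,x}[T_I,Z]$. Therefore $P_f\in\calo_{Y,x}[T_I,Z]$. Moreover, $\Sl_\xi(z)$ and $P_f$ can be read from the expansion (\ref{exp}) at $x$, by taking orders and initial forms of the $a_\gamma$ along $C$.
\end{parrafo}

\begin{lemma}\label{crit}
A section $z$ of finite slope $\lambda$ fails to be maximal if and only if there is $c\in\kappa[T]^e$, homogeneous of degree $\lambda$, such that
\begin{equation}\label{solv}
P_f=F_f(Z-c)\quad\text{for all }f.
\end{equation}
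In that case $\lambda$ is an integer, and $\Sl_\xi(z-g)>\lambda$ for every $g\in(\mm_\eta^\lambda)^e$ with class $c$.
\end{lemma}

\begin{proof}
Assume (\ref{solv}). Since some $P_f\ne F_f$, we have $c\ne0$, so $\lambda$ is an integer. Passing to $z-g$ preserves the weights and turns every $P_f$ into $F_f$. So the slope increases.

Conversely, let $z'$ have slope greater than $\lambda$. Let $g$ be the image of $z$ in $\widehat\calo_{V,\xi}/\id{z'}=\widehat\calo_{B,\eta}$. Then $\id{z'}=\id{z-g}$ in the completion, so
$$f=\sum_{|\gamma|\le n}a'_\gamma(z-g)^\gamma,\qquad \nu_\eta(a'_\gamma)>(n-|\gamma|)\lambda\ \text{ for }|\gamma|<n.$$
The top coefficients still reduce to those of $F_f$.

Put $\mu=\min_i\nu_\eta(g_i)$, and suppose that $\mu<\lambda$. Let $\bar g\ne0$ be the part of degree $\mu$ of $g$. Setting $z=0$ shows that the part of degree $n\mu$ of $a_0$ is $F_f(-\bar g)$. By \ref{transv} this is nonzero for some $f$, contrary to $\nu_\eta(a_0)\ge n\lambda$. Hence $\mu\ge\lambda$. Taking parts of weight $n\lambda$ now gives (\ref{solv}), where $c$ is the part of degree $\lambda$ of $g$.
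\end{proof}

\begin{remark}\label{inv}
(1) Slopes that are not maximal are integers. So a maximal section exists when $\Hord(\G)(\xi)$ is finite.

(2) The H-function is unchanged on passing to an \'etale neighborhood or to $\bar k$. Indeed, the vector $c$ in (\ref{solv}) is the only common zero of the $P_f$ over an algebraic closure of $\kappa(T)$. If it exists over a separable algebraic extension of $\kappa$, it is therefore Galois invariant and exists over $\kappa$. So maximal sections stay maximal.

(3) The H-function does not depend on $\beta$. If $\Sl_\xi(z)>1$, then the part of degree $n$ of each $f$ involves only $Z$. So $z$ is also a section for any other projection satisfying (T), and it has the same slope.
\end{remark}

\begin{parrafo}{\bf Comparison with simplified presentations.}
This paragraph serves only to match our definition with \cite[Definitions 5.9--5.13]{BeV2}. A \emph{simplified presentation} is given \'etale locally by relative coordinates $z$ and monic polynomials $f_i\in\calo_B[z_i]$ of degrees $n_i$. It is required that $\G$ have the same integral closure as the algebra $\G'$ generated by the $f_iW^{n_i}$, their derivatives $\Delta^j(f_i)W^{n_i-j}$, and the elimination algebra $\R\subset\calo_B[W]$.

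The slope $q$ of the presentation at $\eta$ is the minimum of $\ord(\R)(\eta)$ and of the slopes of the $f_i$. The presentation is in \emph{normal form} if $q=\ord(\R)(\eta)$, or if some $f_i$ has slope $q$ and a weighted initial form which is not an $n_i$-th power. In \cite{BeV2} the H-function is defined as $q$ for a presentation in normal form.
\end{parrafo}

\begin{proposition}\label{compare}
For a simplified presentation in normal form at $\eta$, we have $q=\Hord(\G)(\xi)$.
\end{proposition}

\begin{proof}
Since $\xi$ is singular, $\ord(\R)(\eta)\ge1$ and $f_i$ restricts to $(z_i-z_i(\xi))^{n_i}$ on the fiber. So normal form excludes $q=0$, and $z$ is a section at $\xi$. By \ref{weights} we may replace $\G$ by $\G'$, and its generators give $\Sl_\xi(z)=q$. Suppose that $z$ is not maximal. Then (\ref{solv}) gives $P_{f_i}=(Z_i-c_i)^{n_i}$ for all $i$. It also gives $P_f=0$ for all $fW^n\in\R$, that is, $\ord(\R)(\eta)>q$. This contradicts normal form.
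\end{proof}

\section{Sections adapted to a monomial algebra}

From now on $k=\bar k$. By Remark \ref{inv} (2) this is enough for Theorem \ref{main}, since the lifted centers described there are compatible with extension of the perfect field $k$. The aim of this section is to raise the slope along a center while keeping the coefficients divisible by a given monomial.

\begin{parrafo}{\bf Adapted sections.}
Let $E$ be a simple normal crossings divisor on $B$, and let $\M$ be an effective $\mathbb Q$-divisor supported on $E$. Fix a closed point $x\in\Sing(\G)$. Choose parameters $t$ at $y=\beta(x)$ which include equations for the components of $E$ through $y$. We write $\M=t^h$ with $h\in\mathbb Q_{\ge0}^{d-e}$, so that $\ord(\M)(y)=|h|$. For a rational exponent $\alpha$, ``divisible by $t^\alpha$'' means divisible by $t^{\lceil\alpha\rceil}$.

A section $z$ at $x$ is \emph{adapted} to $\M$ if, in (\ref{exp}),
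$$t^{(n-|\gamma|)h}\ \text{ divides }\ a_\gamma\qquad\text{for all }f\text{ and }\gamma.$$
In that case $\Sl_x(z)\ge|h|$. If the entries of $g\in(\mm_y)^e$ are divisible by $t^h$, the binomial formula shows that $z-g$ is adapted too.
\end{parrafo}

\begin{lemma}\label{roots}
Let $R$ be a factorial domain, $\pi=(\pi_j)$ a finite tuple of non-associate primes, and $h=(h_j)$ a tuple of non-negative rational numbers. Consider a family of polynomials $P=\sum_{|\gamma|\le n}b_\gamma Z^\gamma\in R[Z]$, with $n$ depending on $P$, such that:
\begin{enumerate}
\item $\pi^{(n-|\gamma|)h}$ divides $b_\gamma$;
\item the parts of degree $n$ have no common nontrivial zero over any field which is an $R$-algebra.
\end{enumerate}
If $c\in\operatorname{Frac}(R)^e$ is a common zero of the family, then its entries lie in $R$ and are divisible by $\pi^h$.
\end{lemma}

\begin{proof}
Let $\rho$ be a prime of $R$, with valuation $v$. Put $\theta=h_j$ if $\rho$ is associate to some $\pi_j$, and $\theta=0$ otherwise. Suppose that $\mu=\min_iv(c_i)<\theta$. Then
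$$v(\rho^{-n\mu}b_\gamma c^\gamma)\ge(n-|\gamma|)(\theta-\mu)>0\qquad\text{for }|\gamma|<n.$$
Reducing $\rho^{-n\mu}P(c)=0$ modulo $\rho$ shows that $\rho^{-\mu}c$ gives a nontrivial common zero of the parts of degree $n$. This contradicts (2).
\end{proof}

\begin{proposition}\label{simult}
Let $Y$ be a center whose image $C$ has normal crossings with $E$. Let $x\in Y$ be a closed point at which an adapted section exists, and choose $t$ so that also $I(C)=\id{t_I}$. Then for every real number $\lambda\le\Hord(\G)(\xi)$ there is an adapted section $z$ at $x$ with
$$I(Y)=\id{t_I,z}\qquad\text{and}\qquad\Sl_\xi(z)\ge\lambda .$$
\end{proposition}

\begin{proof}
Start with any adapted $z$. In both applications of Lemma \ref{roots} below, hypothesis (2) follows from (T) and (P).

We first make $z$ vanish on $Y$. Since every $f$ vanishes on $Y$, the vector $c=z|_Y$ is a common zero of the polynomials $\sum(a_\gamma|_Y)Z^\gamma$ over $\widehat\calo_{Y,x}$. If $h_j>0$ for some $j\in I$, only the top terms survive, so $c=0$. Otherwise Lemma \ref{roots} shows that $t^h$ divides $c$ in $\widehat\calo_{Y,x}$, and hence in $\calo_{Y,x}=\calo_{C,y}$. In either case $c$ lifts to some $g\in(\mm_y)^e$ divisible by $t^h$. After replacing $z$ by $z-g$, we have $I(Y)=\id{t_I,z}$.

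Now suppose that $\mu=\Sl_\xi(z)<\lambda$. By Lemma \ref{crit}, $\mu$ is an integer and (\ref{solv}) holds for some $c\in\kappa[T_I]^e$ of degree $\mu$. In particular $c$ is a common zero of the $P_f$. By \ref{weights}, these have coefficients in the factorial domain
$$R=\calo_{Y,x}[T_I]=\operatorname{gr}_{I(C)}\calo_{B,y}.$$
Let $\pi_j\in R$ be the initial form of $t_j$. The coefficient of $Z^\gamma$ in $P_f$, for $|\gamma|<n$, is zero or the initial form of $a_\gamma$. So it is divisible by $\pi^{(n-|\gamma|)h}$. By Lemma \ref{roots}, $c\in R^e$ and $\pi^h$ divides $c$.

Hence $c$ lifts to some $g\in(I(C)^\mu)^e$ divisible by $t^h$. The section $z-g$ is adapted, vanishes on $Y$, and has larger slope at $\xi$. As the slopes below $\lambda$ are integers, finitely many such steps suffice.
\end{proof}

\section{Adapted sections and monoidal transformations}

We now show that adapted sections exist along (\ref{seq}), and that combinatorial centers lift. Condition (\ref{smc}) is not used in this section.

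\begin{definition}
The triple $(\G,\beta,\M)$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $\beta$ satisfies (T);
\item[(b)] there is an adapted section at every closed point of $\Sing(\G)$;
\item[(c)] every closed point of $\Sing(\M)$ lies in $\beta(\Sing(\G))$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{blow}
Let $(\G,\beta,\M)$ be good, and let $Y$ be a center whose image $C$ has normal crossings with $E$. Let $\theta$ be a rational number with $0\le\theta\le\Hord(\G)(\xi)-1$. Blow up $Y$ and $C$, and let $\M_1$ be the strict transform of $\M$ plus $\theta$ times the new exceptional hypersurface. Then $\beta$ lifts to a smooth morphism $\beta_1$ near $\Sing(\G_1)$, and $(\G_1,\beta_1,\M_1)$ is good.
\end{proposition}

\begin{proof}
By injectivity, $\Sing(\G)\cap\beta^{-1}(C)=Y$. So we need only look above a closed point $x\in Y$ and its image $y$. Take $z$ as in Proposition \ref{simult}, with $\lambda=1+\theta$.

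The fiber of the blow-up over $x$ is a projective space with coordinates $[T_I:Z]$. On it, the transform $f_1$ of $f$ is given by a form of degree $n$ which reduces to $F_f(Z)$ for $T_I=0$. By (T), no singular point has $T_I=0$. After renumbering, each singular point over $x$ therefore lies in a chart
\begin{equation}\label{chart}
t_j=u_1u_j\ \ (j\in I\setminus\{1\}),\qquad t_j=u_j\ \ (\text{all other }j),\qquad z=u_1z',
\end{equation}
with $1\in I$. On this chart $\beta$ lifts to a smooth morphism $\beta_1$ with relative coordinates $z'$, and
\begin{equation}\label{f1}
f_1=\sum_{|\gamma|\le n}a_\gamma u_1^{|\gamma|-n}z'^\gamma .
\end{equation}

Fix a closed point $y_1\in B_1$ over $y$. The points lying over both $x$ and $y_1$ form an affine space $A$ with coordinates $z'$. The restriction $f_1|_A$ is a polynomial of degree at most $n$ whose part of degree $n$ is $F_f$. If the point $z'=c$ is singular, this polynomial has order at least $n$ there, so it equals $F_f(z'-c)$. Thus the fiber forms at this point are again the $F_f$, and no other point of $A$ is singular. This proves (a).

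The coefficient $a_\gamma$ is divisible by $t^{(n-|\gamma|)h}$ and has order at least $(n-|\gamma|)(1+\theta)$ along $C$. So the coefficient of $z'^\gamma$ in (\ref{f1}) is divisible by the $(n-|\gamma|)$-th power of
$$\M_1=u_1^\theta\prod_{j\ne1}u_j^{h_j}.$$
If $\ord(\M_1)(y_1)=0$, every section is adapted. Otherwise $f_1|_A=F_f(z')$, so the only possible singular point of $A$ is $z'=0$, and $z'$ is adapted there. If $\ord(\M_1)(y_1)\ge1$, then (\ref{f1}) shows that this point is singular. This proves (b) and (c).
\end{proof}

\begin{remark}\label{nc}
By (\ref{chart}), near the singular locus the exceptional hypersurfaces of $V_i$ are the pull-backs of those of $B_i$. A smooth subvariety has normal crossings with them exactly when the equations not vanishing on it restrict to part of a regular system of parameters. So a center has normal crossings upstairs if and only if its image has normal crossings downstairs.
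\end{remark}

\begin{lemma}\label{lift}
Let $(\G,\beta,\M)$ be good, and let $C\subset\Sing(\M)$ be a component of an intersection of components of $E$. Then the reduced scheme $Y=\Sing(\G)\cap\beta^{-1}(C)$ is a center with image $C$, and $\Hord(\G)(\xi)\ge\ord(\M)(\eta)$.
\end{lemma}

\begin{proof}
Let $z$ be adapted at a closed point $x\in Y$, and write $I(C)=\id{t_I}$. Then $|h_I|=\sum_{j\in I}h_j\ge1$, so every $f$ lies in $\id{t_I,z}^n$. On the other hand, only the top terms of (\ref{exp}) survive modulo $t_I$. By (P), a prime of $\widehat\calo_{V,x}$ containing $t_I$ and all the $f$ also contains $z$. Hence $Y=\{t_I=z=0\}$ near $x$.

Thus $Y\to C$ is \'etale. It is bijective on closed points by (a) and (c), so it is an isomorphism. Finally, $\Sl_\xi(z)\ge|h_I|=\ord(\M)(\eta)$.
\end{proof}

\section{Proof of Theorem \ref{main} and the upper-bound condition}

\begin{proof}[Proof of Theorem \ref{main}]
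The triple $(\G,\beta,0)$ is good. Applying Proposition \ref{blow} along (\ref{seq}), with $\theta=\Hord(\G_i)(\xi_i)-1$, shows that $(\G_r,\beta_r,\M_r)$ is good. For $i\ge r$ we apply Lemma \ref{lift}, and then Proposition \ref{blow} with $\theta+1$ equal to the order of $\M_i$ along $C_i$. Together with Remark \ref{nc}, this lifts the whole combinatorial resolution as stated.

It remains to show that $\Sing(\G_N)=\emptyset$. Suppose that $x_N\in\Sing(\G_N)$ is a closed point. Let $x_i\in\Sing(\G_i)$ be its images, and put $y_i=\beta_i(x_i)$ and $x=x_r$.

\medskip
\noindent{\bf Step 1. The initial forms at $x$.}
Write $\M_r=t^h$ at $y_r$, and let $z$ be adapted at $x$. By (\ref{smc}),
$$|h|\le\Sl_x(z)\le\Hord(\G_r)(x)=|h|.$$
So $z$ is maximal, of slope $|h|\ge1$. For $fW^n\in\G_r$, write the coefficients in (\ref{exp}) as
$$a_\gamma=b_\gamma\,t^{(n-|\gamma|)h+\epsilon_\gamma},\qquad \epsilon_\gamma=\lceil(n-|\gamma|)h\rceil-(n-|\gamma|)h,$$
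and define a form of degree $n$ by
$$Q_f(Z,S)=\sum_{\gamma:\ \epsilon_\gamma=0}b_\gamma(x)\,Z^\gamma S^{n-|\gamma|}.$$
Then $P_f=Q_f(Z,T^h)$ and $F_f=Q_f(Z,0)$. In particular, $Q_f\ne F_f$ for some $f$. If $\ell$ is the least common denominator of the entries of $h$, then $Q_f$ is a polynomial in $Z$ and $S^\ell$.

\medskip
\noindent{\bf Step 2. The monomial substitution.}
We claim that for $r\le i\le N$ there are coordinates $u$ near $y_i$ and relative coordinates $z'$ near $x_i$, not necessarily vanishing at these points, with the following properties.
\begin{itemize}
\item The exceptional hypersurfaces through $y_i$ are among the $\{u_j=0\}$.
\item The $t_j$ are monomials in $u$, with a unimodular matrix of exponents.
\item For some $\sigma\in\mathbb N^{d-e}$ we have $z=u^\sigma z'$ and $\M_i=u^{h'}$, where $t^h=u^{\sigma+h'}$. The transform of $f$ is
\begin{equation}\label{fi}
f_i=u^{-n\sigma}f=\sum_{|\gamma|\le n}b_\gamma\,t^{\epsilon_\gamma}u^{(n-|\gamma|)h'}z'^\gamma .
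\end{equation}
\end{itemize}
Here $t^{\epsilon_\gamma}u^{(n-|\gamma|)h'}$ is a monomial in $u$ with non-negative integer exponents.

The claim is clear for $i=r$, and nothing changes at a step with $x_i\notin Y_i$. If $x_i\in Y_i$, then locally $C_i=\{u_I=0\}$ with $|h'_I|\ge1$. Only the top terms of (\ref{fi}) survive on $Y_i$, so $z'$ vanishes on $Y_i$ by (P). Hence $Y_i=\{u_I=z'=0\}$. The point $x_{i+1}$ lies in a chart of type (\ref{chart}), and this substitution preserves the three properties. The claim follows.

Now take $i=N$ and $J=\{j\mid u_j(y_N)=0\}$. Since $\Sing(\M_N)=\emptyset$, we have $|h'_J|<1\le|h|$. So some $x_i$ lies on $Y_i$, and therefore $u^\sigma$ vanishes at $y_N$. Each $t_j$ is also a monomial vanishing at $y_N$. It follows that $\mm_x$ maps into $\id{u_J}$, and that $t^{\epsilon_\gamma}$ involves a variable of $u_J$ whenever $\epsilon_\gamma\ne0$. Thus (\ref{fi}) gives
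\begin{equation}\label{cong}
f_N\equiv Q_f(z',u^{h'})\pmod{\id{u_J}}.
\end{equation}

\medskip
\noindent{\bf Step 3. The order at $x_N$.}
Put $c=z'(x_N)$. We distinguish two cases.

\smallskip
(A) Assume that $h'_J\ne0$. Then (\ref{cong}) gives $F_f(c)=f_N(x_N)=0$ for all $f$, so $c=0$. Since some $Q_f\ne F_f$, there are $f$ and $\gamma$ with $|\gamma|<n$, $\epsilon_\gamma=0$ and $b_\gamma$ a unit. By (\ref{fi}), the Taylor coefficient of $z'^\gamma$ in $f_N$ has order $(n-|\gamma|)|h'_J|<n-|\gamma|$. So $f_N$ has order less than $n$ at $x_N$, a contradiction.

\smallskip
(B) Assume that $h'_J=0$. By unimodularity, $\ell$ is also the least common denominator of the entries of $h'$. The monomial $\omega=u^{\ell h'}$ is a unit at $y_N$. Choose $s\in k^*$ with $s^\ell=\omega(y_N)$.

By (\ref{cong}), the restriction of $f_N$ to the fiber of $\beta_N$ is $Q_f(z',s)$. This polynomial has degree at most $n$ and order at least $n$ at $c$, so it equals $F_f(z'-c)$. By homogeneity,
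$$Q_f(Z,S)=F_f(Z-cS/s)\qquad\text{for all }f.$$
Since some $Q_f\ne F_f$, we have $c\ne0$. If $\ell=1$, then $P_f=F_f(Z-cT^h/s)$ for all $f$. By Lemma \ref{crit} this contradicts the maximality of $z$. Hence $\ell>1$.

Choose $f$ with $F_f(c)\ne0$. Then $Q_f(c,S)=F_f(c)(1-S/s)^n$ is a polynomial in $S^\ell$. So $\ell$ divides $n$, and $1$ is the only $\ell$-th root of unity in $k$. This means that $k$ has characteristic $p>0$ and that $\ell$ is a power of $p$. By (\ref{cong}), the restriction of $f_N$ to $\{u_J=0,\ z'=c\}$ is
$$F_f(c)\,(1-\omega/s^\ell)^{n/\ell}.$$
By the minimality of $\ell$, some exponent of $\omega$ is prime to $p$. So $1-\omega/s^\ell$ has order $1$ at $x_N$ on this subvariety. Hence $f_N$ has order at most $n/\ell<n$ at $x_N$, which is again a contradiction.
\end{proof}

\begin{parrafo}\label{counter}{\bf The upper-bound condition is not sufficient.}
Let $\R_r$ be the transform of the elimination algebra, and assume that it is monomial. Theorem 1.20 of \cite{BeV2} claims the conclusion of Theorem \ref{main} whenever each $x\in\Sing(\G_r)$ satisfies
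\begin{equation}\label{alt}
\Hord(\G_r)(x)=\ord(\M_r)(\beta_r(x))\quad\text{or}\quad\Hord(\G_r)(x)=\ord(\R_r)(\beta_r(x)).
\end{equation}
Here is a counterexample. As in \cite{BeV1,BeV2}, algebras are considered up to integral closure, which we indicate by $\sim$.

Let $k$ be algebraically closed of characteristic $2$, and let $\beta:\mathbb A^3\to\mathbb A^2$ be the projection $(t,w,z)\mapsto(t,w)$. Put
$$f=z^2+t^5w,\qquad \G=\calo_V[fW^2,\ fW,\ t^3W]\sim\calo_V[fW^2,\ t^3W].$$
The first derivatives of $f$ lie in $\id{t^3}$, so $\G$ is a differential algebra. Its singular locus is the line $Y_0=\{t=z=0\}$, and $\beta$ is transversal. The elimination algebra $\R$ satisfies $\G\sim\calo_V[fW^2]\odot\R$ by \cite[Proposition 4.2]{BeV2}, since $\partial f/\partial z=0$. Restricting to the finite cover $\{f=0\}$ of $\mathbb A^2$ gives $\R\sim\calo_B[t^3W]$.

At the generic point of $Y_0$, the section $z$ has slope $5/2$. This is not an integer, so $z$ is maximal. Blow up $Y_0$. In the chart $z=tz_1$, which contains all the singular points,
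$$\G_1\sim\calo_{V_1}[(z_1^2+t^3w)W^2,\ t^2W],\qquad\R_1\sim\calo_{B_1}[t^2W],\qquad\M_1=t^{3/2}.$$
So $\R_1$ is monomial, and $\Sing(\G_1)$ is the line $Y_1=\{t=z_1=0\}$.

At each point of $Y_1$ other than the origin, including the generic point, $z_1$ has slope $3/2$. There $\Hord=3/2=\ord(\M_1)$. At the origin $z_1$ has slope $2$. It is maximal, because the element $t^2W$ has $P=T^2$ and $F=0$, which rules out (\ref{solv}). There $\Hord=2=\ord(\R_1)$. Thus (\ref{alt}) holds at every point of $\Sing(\G_1)$.

The only combinatorial resolution of $\M_1$ is the blow-up of $\{t=0\}$, and it lifts to the blow-up of $Y_1$. With $z_1=tz_2$ we obtain
$$\G_2\sim\calo_{V_2}[(z_2^2+tw)W^2,\ tW],\qquad\R_2\sim\calo_{B_2}[tW],\qquad\M_2=t^{1/2}.$$
The origin is still singular, so $\G_1$ has not been resolved.

Requiring the second equality at every point does not help. The origin is the only singular point of $\G_2$, and there $\Hord=1=\ord(\R_2)$. Yet $\M_2$, which is the divisor (\ref{eqM}) for $r=2$, is already resolved.
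\end{parrafo}

\begin{remark}
The step that fails in \cite[Remark 6.5]{BeV2} is the inference that the second equality in (\ref{alt}) forces $\M_r=\R_r$ near the point. In the example these are $t^{3/2}$ and $t^2$. At points where $\M_r$ and $\R_r$ do coincide, the two equalities in (\ref{alt}) are the same, so Theorem \ref{main} covers that case.
\end{remark}

\end{document}
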